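\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\def\HH{\mathcal{H}}
\def\EE{\mathcal{E}}
\def\YY{\mathcal{Y}}
\def\cA{\mathcal{A}}
\def\QQ{\mathcal{Q}}
\def\TT{\mathcal{T}}
\def\mm{\mathfrak{m}}
\def\Lt{\otimes^{\mathbf L}}
\def\PT{\mathrm{PT}}
\def\CM{\mathrm{CM}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\len}{length}

\begin{document}

\title{Stable pairs and Hilbert schemes of space curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
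We list the irreducible components of the moduli space of Pandharipande--Thomas stable pairs on $\P^3$, with their dimensions and general members, for every degree $d\ge 6$ and every genus $g\ge\binom{d-4}{2}+3$. The case $(d,g)=(6,4)$ is a theorem of Rezaee. From degree $14$ on, there are components in which no sheaf is a line bundle on its support.

We also list all components of the Hilbert scheme when in addition $g\ge\binom{d-1}{2}-10$. In particular, the Hilbert scheme containing the canonical curves of genus four has exactly five components, and the one containing the smooth septics of genus six has exactly ten.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hilbert schemes of curves can be arbitrarily singular \cite{V}, and even in $\P^3$ their components have seldom been listed. The classical case is that of twisted cubics \cite{PS}. Chen and Nollet \cite{CN} treated several Hilbert schemes whose members carry at most three extra points. For twisted cubics and elliptic quartics there is also an approach by wall-crossing \cite{Sch,GHS}.

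Rezaee \cite{R} applied wall-crossing to curves of degree $6$ and genus $4$. She proved that the space of stable pairs has eight components, and obtained a partial list for the Hilbert scheme: four irreducible components, and a fifth locus which she expected to be irreducible of dimension $48$. Ma and Yang \cite{MY} studied degree $5$ and genus $2$ by the same method. In arbitrary degree $d$, the components of the open subscheme of Cohen--Macaulay curves are known for $g\ge\binom{d-3}{2}-1$, by work of Martin-Deschamps and Perrin \cite{MDP}, Nollet, A\"it-Amrane and Sabadini; see \cite[\S2]{H2}. Chiarli, Greco and Nagel \cite{CGN} describe two further families in lower genus.

Our aim is to complete Rezaee's list for the Hilbert scheme, and to extend her classification of stable pairs to the range
\[
d\ge 6,\qquad g\ge g_0:=\tbinom{d-4}{2}+3 .
\]
Let $\PT_{d,g}$ be the moduli space of stable pairs $\OO_{\P^3}\to F$ with $F$ of degree $d$ and $\chi(F)=1-g$.

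Suppose that a curve $C$ meets the plane $P=\{z=0\}$ in a curve $\{f=0\}$ of degree $\delta$, together with finitely many further points, possibly embedded. Then there is an exact sequence
\begin{equation}\label{res}
0\to \II_{C'}(-1)\xrightarrow{\,z\,}\II_C\to f\cdot\II_{W/P}\to0,
\end{equation}
where the \emph{residual curve} $C'$ has degree $e=d-\delta$ and $W\subset C'\cap P$ is finite, say of length $w$. Hence
\begin{equation}\label{genus}
p_a(C)=\tbinom{\delta-1}{2}+p_a(C')+e-1-w .
\end{equation}
Table \ref{tab} defines families of curves by the general form of $(C',W)$. We put $N_\delta=\delta(\delta+3)/2$ and $N=N_{d-2}$. The symbol $X_\delta$ denotes a smooth plane curve of degree $\delta$, and $L,L'$ are lines.

\begin{table}[ht]
\small
\begin{tabular}{|l|l|l|l|}
\hline
family & $C'$ and $W$ & cycle of $C$ & dimension\\ \hline
$\mathsf P$ & empty & $X_d$ & $N_d+3$\\ \hline
$\mathsf L_w$, $w\le1$ & line not in $P$ & $X_{d-1}+L$ & $N_{d-1}+6+w$\\
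$\mathsf L_w$, $w\ge2$ & line in $P$ & $X_{d-2}+2L$ & $N_{d-1}+4+2w$\\ \hline
$\mathsf Q_w$, $w\le2$ & conic transverse to $P$ & $X_{d-2}+X_2$ & $N+9+w$\\
$\mathsf Q_w$, $w\ge3$ & conic in $P$ & $X_{d-4}+2X_2$ & $N+6+2w$\\
$\mathsf Q'_w$, $w\ge3$ & incident lines, $W\subset L\subset P$ & $X_{d-3}+2L+L'$ & $N+6+2w$\\
$\mathsf S_w$, $w\le2$ & skew lines transverse to $P$ & $X_{d-2}+L+L'$ & $N+9+w$\\
$\mathsf S'_{m,i}$, $m\ge2$, $i\le1$ & skew lines, $L\subset P$ & $X_{d-3}+2L+L'$ & $N+7+2m+i$\\
$\mathsf D_{c,w}$, $c\ge2$, $w=0,2$ & double line, $L\not\subset P$ & $X_{d-2}+2L$ & $N+6+2c+w$\\
$\mathsf T_{c,j,r}$, $c\ge j\ge2$ & double line, $L\subset P$ & $X_{d-3}+3L$ & $N+4+2c+3j+2r$\\ \hline
\end{tabular}
\medskip
\caption{The families of curves. All indices are non-negative.}\label{tab}
\end{table}

In $\mathsf S'_{m,i}$, the scheme $W$ has $m$ points on $L$ and $i$ on $L'$. In the last two rows $C'$ has genus $-c$. In the last row $C'\cap P$ is $L$ with $c$ embedded points, and $W$ consists of double points transverse to $L$ at $j$ of these, and of $r$ reduced points elsewhere on $L$.

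We add to the table one family $\mathsf A$ of genus $g_0$: the arithmetically Cohen--Macaulay (ACM) curves with $h$-vector $(1,2,2,1)$ if $d=6$, and $(1,2,2,2,1,\dots,1)$ if $d\ge7$. By \cite{El} it is open and irreducible, of dimension $24,28,33$ for $d=6,7,8$ and $N_{d-3}+12$ for $d\ge9$. For $d=6$ we delete $\mathsf Q_0$, which lies in $\mathsf A$.

\begin{thm}[See Theorem \ref{PT1}]\label{PT}
Let $d\ge6$ and $g\ge g_0$. The irreducible components of $\PT_{d,g}$ are indexed by the following data:

(1) a family $\mathsf F$ of the table, of genus $g'\ge g$, whose general member has cycle $\sum m_iC_i$;

(2) integers $k_i\ge0$, those attached to the two lines being unordered if $\mathsf F$ is $\mathsf S_0$ or $\mathsf S_2$;

(3) an integer $\rho$, with $0\le\rho\le r$ if $\mathsf F=\mathsf T_{c,j,r}$ and $\rho=0$ otherwise;

\noindent subject to $\sum m_ik_i+\rho=g'-g$. The component has dimension $\dim\mathsf F+g'-g$. It generically parametrizes pairs $\OO_{\P^3}\to F_0(\Xi)$, where $C$ is general in $\mathsf F$, $\Xi$ is an effective Cartier divisor on $C$ of degree $k_i$ on $C_i$, and $F_0\supset\OO_C$ is larger by length one at each of $\rho$ of the reduced points of $W$.
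\end{thm}

For the Hilbert scheme we prove:

\begin{thm}[See Theorem \ref{HS1}]\label{HS}
Let $d\ge6$ and $g\ge\max\{g_0,\binom{d-1}{2}-10\}$. Then $\Hilb^{dt+1-g}(\P^3)$ has one irreducible component for each family $\mathsf F$ of genus $g'\ge g$, and no others. This component has dimension $\dim\mathsf F+3(g'-g)$, and it generically parametrizes a curve of $\mathsf F$ with $g'-g$ floating points. In particular:

(1) $\Hilb^{6t-3}(\P^3)$ has exactly five components, of dimensions $24,28,30,32,48$;

(2) $\Hilb^{7t-5}(\P^3)$ has exactly ten, of dimensions $28,29,30,32,39,40,41,43,45,65$.
\end{thm}

For $(d,g)=(6,4)$, $(7,6)$ and $(8,9)$, Theorem \ref{PT} gives $8$, $19$ and $34$ components. The first component with $\rho>0$ occurs for $(d,g)=(14,48)$. We make no claim for $g<g_0$.

Some additional hypothesis is necessary in Theorem \ref{HS}. Its conclusion forces $\Hilb^l(\P^3)$ to be irreducible for $l=\binom{d-1}{2}-g$, which holds for $l\le11$ \cite{DJNT} but fails for $l\ge78$ \cite{Ia}. We do not know the optimal bound.

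\subsection*{Strategy of the proof}
Outside $\mathsf A$, the support of a pair $E$ contains a plane curve of degree at least $d-2$. This gives a triangle $A(-1)\to E\to B$, where $A$ is a pair of degree at most two and $B$ depends only on a finite subscheme $Z$ of the plane. For $(6,4)$ these triangles define walls in \cite{R}, but we construct them directly. For curves they reduce to \eqref{res}, which Hartshorne and Schlesinger \cite{HSch} used for curves in a double plane.

The difficulty is that $\Ext^1(B,A(-1))$ jumps along more and more strata as $d$ grows. Lemma \ref{dec} removes $Z$ from the problem, leaving pairs of degree two with a submodule of the cokernel. We deform these explicitly, and discard the remaining strata by comparing dimensions with a count of equations, in the manner of \cite{EL}. For the Hilbert scheme we make a similar comparison on Quot schemes of ideal sheaves.

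\subsection*{Notation}
\begin{center}
\begin{tabular}{rl}
$\CM_{d,g}$: & the Hilbert scheme of curves of degree $d$ and arithmetic genus $g$\\
$P$, $L$: & the plane $z=0$ and, when $L\subset P$, the line $y=z=0$\\
$x$: & a local coordinate along $L$\\
$\II_Z$: & the ideal in $\OO_P$ of a finite subscheme $Z\subset P$\\
$\HH^i$: & the $i$-th cohomology sheaf of a complex
\end{tabular}
\end{center}

\subsection*{Conventions}
We work over $\C$. A \emph{curve} is a Cohen--Macaulay scheme of pure dimension one, and a \emph{floating} point is an isolated point. Components and strata carry their reduced structure.

\section{Stable pairs}

\subsection{Basic facts}
A \emph{stable pair} $(F,s)$ is a pure one-dimensional sheaf with a section whose cokernel has finite length \cite{PT1}. We identify it with the complex $\OO\to F$ in degrees $0,1$. The image of $s$ is $\OO_C$ for a curve $C$, the \emph{support}. By duality, pairs with support $C$ correspond to finite length quotients of $\omega_C$, hence to finite subschemes of $C$ if $C$ is Gorenstein. A pair $(G,s_G)$ of degree $\delta$ on $P$ is thus given by a form $f$, up to scalars, and a finite scheme $Z\subset\{f=0\}$; the complex $\OO_P\to G$ is the derived dual $\II_Z^\vee(-\delta)$ \cite[Appendix B]{PT2}.

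We shall use three standard facts.

(F1) For a map $V^0\to V^1$ of vector bundles on an irreducible variety $S$, every component of the total space of the kernels has dimension at least $\dim S+\operatorname{rk}V^0-\operatorname{rk}V^1$.

(F2) Subschemes of $P$ of length $l\ge1$ supported at a given point depend on $l-1$ parameters \cite{Br}. So the subschemes of length $k$ of a plane curve depend on at most $k$ parameters, and on fewer if they meet a given finite set.

(F3) For an $\OO_P$-module $U$ of finite length, $\Ext^2_P(\II_Z,U)=0$, and Serre duality gives $\hom(\II_Z,U)=\len U+\hom(U,\OO_Z)$.

\begin{lem}\label{plane}
The pairs $(f,Z)$ with $\deg f=\delta$ and $\len Z=k$ form an irreducible variety of dimension $N_\delta+k$. Its general member is a smooth curve with $k$ distinct points.
\end{lem}
\begin{proof}
Every component has dimension at least $N_\delta+k$ by (F1), so it dominates $|\OO_P(\delta)|$ by (F2). The general fibre is irreducible.
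\end{proof}

\subsection{Divisorial pairs}
We call a pair \emph{divisorial} if $F$ is locally cyclic. This is an open condition, and it means that $F=\OO_C(\Xi)$ for an effective Cartier divisor $\Xi$.

\begin{lem}\label{div}
The divisorial locus of $\PT_{d,g}$ is smooth over $\bigsqcup_{g'\ge g}\CM_{d,g'}$, of relative dimension $g'-g$. The components of the fibre over a curve with cycle $\sum m_iC_i$ correspond to the integers $k_i=\deg\Xi|_{C_i}\ge0$ with $\sum m_ik_i=g'-g$.
\end{lem}
\begin{proof}
A flat family of locally cyclic sheaves is locally the structure sheaf of its support. So the supports form a flat family, and our locus is the space of relative effective Cartier divisors. It is smooth over the space of curves because local equations lift, and its relative tangent space is $H^0(\OO_\Xi(\Xi))$.

Adding general constants to the local equations moves $\Xi$ to a divisor meeting $C_{\rm red}$ in distinct general points. Such a divisor is given by these points and by lifts of their local equations from $C_{\rm red}$ to $C$. For fixed $k_i$, these data vary irreducibly.
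\end{proof}

\begin{lem}\label{elem}
Let $E=(F,s)$ have support $C$ and cokernel of length $l$. Suppose that the cokernel has length one wherever $F$ is not cyclic. If $C$ lies in an irreducible variety $S\subset\CM_{d,p_a(C)}$, then the space of pairs has dimension at least $\dim S+l$ at $E$.
\end{lem}
\begin{proof}
The pair is given by length one quotients of $\omega_C$ at, say, $\rho$ distinct points, and by a Cartier divisor of length $l-\rho$ away from them. By Hilbert--Burch, the relative dualizing sheaf over $S$ is locally a cokernel of $\OO^{a+1}\to\OO^a$. Its length one quotients are therefore cut out by $a+1$ equations in $S\times\P^3\times\P^{a-1}$. So each of the $\rho$ points adds at least $1$ to the dimension, and the divisor adds $l-\rho$. The resulting family maps to the space of pairs with finite fibres.
\end{proof}

\section{Plane subcurves and walls}

\begin{prop}\label{sub}
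A curve $C$ of degree $d\ge6$ and genus at least $g_0$ contains a plane curve of degree at least $d-2$, or belongs to $\mathsf A$.
\end{prop}
\begin{proof}
Assume that $C$ is not planar. Let $\Gamma$ be a general plane section, with Hilbert function $H_\Gamma$. Castelnuovo's argument gives $p_a(C)\le\sum_{i\ge1}(d-H_\Gamma(i))$, with equality only if $C$ is ACM.

Suppose first that $\Gamma$ has no collinear subscheme of length $d-2$. By \cite{Da}, if the $h$-vector of $\Gamma$ ends in $1,1$, then $\Gamma$ has a collinear subscheme whose length is the number of entries. This excludes $(1,\dots,1)$, $(1,2,1,\dots,1)$ and, for $d\ge7$, $(1,2,2,1,\dots,1)$. Hence $H_\Gamma(1)=3$, $H_\Gamma(2)\ge5$ and $H_\Gamma(i)\ge\min(d,i+4)$ for $i\ge3$. The sum is then at most $2d-8+\binom{d-6}{2}=g_0$. So equality holds throughout, and $C\in\mathsf A$.

Suppose next that a line $\{\ell=0\}$ meets $\Gamma$ in length at least $d-2$. Since $h^0(\OO_C(1))\ge4>d+1-g_0$, there is a nonzero $\xi\in H^0(\omega_C(-1))$. Its restriction to $\Gamma$ is a functional on $H^0(\OO_\Gamma(2))$ vanishing on quadratic forms. So $\ell\xi|_\Gamma$ is a functional on the residual scheme of $\Gamma$ with respect to $\ell$, vanishing on linear forms. That scheme has length at most two, whence $\ell\xi|_\Gamma=0$. Thus the subcurve $C_\xi$ defined by the annihilator of $\xi$ has collinear general plane section. As $H^1(\OO_{C_\xi}(1))\ne0$, it has degree at least three. It is therefore planar by Hartshorne's restriction theorem \cite[Theorem 2.1]{H1}, and then its degree is at least four.

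Apply \eqref{genus} to this plane, so that $\delta\ge4$. We have $p_a(C')\le\binom{e-1}{2}$, with equality only for plane curves \cite{H1}. Hence $p_a(C)\le\binom{\delta-1}{2}+\binom{d-\delta}{2}$. The right side is strictly convex in $\delta$ and equals $g_0$ at $\delta=4$ and $\delta=d-3$. So either $\delta\ge d-2$, or $\delta\in\{4,d-3\}$, $C'$ is planar and $W=\emptyset$. In the latter case \eqref{res} shows that $C\in\mathsf A$.
\end{proof}

Let $E=(F,s)$ be a pair and $P$ a plane. The \emph{plane part} of $E$ is the pair $(G,s_G)=(f,Z)$, where $G$ is $F/zF$ modulo its zero-dimensional torsion. The \emph{residual pair} is $A=(F_A,s_A)$, where $F_A(-1)=\ker(F\to G)$ and $s_A=zs$. Its support is $C'$, and we denote its cokernel by $Q$. We put
\[
k=\len Z,\qquad n=\chi(F_A)-1,\qquad B=\iota_{P*}\II_Z^\vee(-\delta).
\]
There is an exact triangle $A(-1)\to E\to B$, with cohomology sequence
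\begin{equation}\label{les}
0\to\II_{C'}(-1)\to\II_C\to\OO_P(-\delta)\xrightarrow{\partial}Q(-1)\to\operatorname{coker}s\to\HH^1(B)\to0 .
\end{equation}
The image of $\partial$ is $\OO_W$. For $E\in\PT_{d,g}$ with $g\ge g_0$, comparing Euler characteristics gives
\begin{equation}\label{range}
n+k=\tbinom{d-2}{2}-g\le2d-10\ \text{ if }e=1,\qquad n+k=\tbinom{d-3}{2}+1-g\le\delta-4\ \text{ if }e=2 .
\end{equation}

By Grothendieck duality, for every complex $K$,
\begin{equation}\label{dual}
\Ext^i(B,K(-1))=\mathbb H^{i-1}(K\Lt\II_Z(\delta)).
\end{equation}
Fix $\delta\ge4$, $e\in\{1,2\}$ and $n,k\ge0$. Let $\YY$ be the space of tuples $(P,A,Z,[\eta])$ with these invariants, where $\eta\in\Ext^1(B,A(-1))$ has nonzero image $f$ in $\Ext^1(B,\OO(-1))=H^0(\II_Z(\delta))$.

\begin{lem}\label{Y}
The extensions define an injective morphism from $\YY$ to the space of stable pairs. Its image consists of the pairs which have invariants $(\delta,e,n,k)$ for some plane.
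\end{lem}
\begin{proof}
Let $E$ be the extension. Its push-out along $A(-1)\to\OO(-1)$ is the complex $\OO_{\P^3}\to G$ of the plane pair $(f,Z)$. By the octahedral axiom, the cone $F$ of the composite map $E\to\OO_{\P^3}$ is an extension of $G$ by $F_A(-1)$, and its section $s$ lifts $s_G$ and satisfies $zs=s_A$. So $(F,s)$ is a stable pair with plane part $(f,Z)$ and residual pair $A$. The construction works in families.

The pair determines $P$, as $2\delta-1>\delta+e$, and hence it determines $A$ and $Z$. Since $\delta>e+1$ and $G$ is pure, we have $\Hom(\II_{C'}(-1),B)=\Hom(Q[-1],B)=0$. Thus $\Hom(A(-1),B)=0$, and $[\eta]$ is determined too.
\end{proof}

\section{Ext computations}

Since $F_A$ is pure, $F_A\Lt\II_Z$ lives in degrees $-1$ and $0$. So $A\Lt\II_Z(\delta)$ has only two cohomology sheaves: a sheaf $\EE$ in degree $0$, and one of finite length in degree $1$. By \eqref{dual}, $\Ext^1(B,A(-1))=H^0(\EE)$. The map $\II_{C'}\otimes\II_Z(\delta)\to\EE$ has kernel and cokernel of finite length. With $\TT=\Tor_1(F_A,\II_Z)(\delta)$, there are exact sequences
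\begin{equation}\label{lift}
\begin{gathered}
0\to H^0(\TT)\to\Ext^1(B,A(-1))\to H^0(\II_Z(\delta))\xrightarrow{s_A}\mathbb H^0(F_A\Lt\II_Z(\delta)),\\
0\to H^1(\TT)\to\mathbb H^0(F_A\Lt\II_Z(\delta))\to H^0(F_A\otimes\II_Z(\delta))\to0 .
\end{gathered}
\end{equation}

\begin{lem}\label{low}
Let $\cA$ be an irreducible locally closed set of couples $(P,A)$. Every component of its preimage in $\YY$ has dimension at least $\dim\cA+N_\delta+k-e$.
\end{lem}
\begin{proof}
Modulo torsion, $\EE$ has finite colength in a line bundle on $P$ of degree at least $\delta-e$, so $H^2(\EE)=0$. Hence only $\Ext^1$ and $\Ext^2$ occur, and their dimensions differ by $N_\delta+1-k-e$. Apply (F1) to the space of triples $(P,A,Z)$, which has dimension $\dim\cA+2k$.
\end{proof}

From now on, if $e=2$ we assume $n+k\le\delta-4$, as in \eqref{range}.

\begin{lem}\label{gen}
Let $e=2$, or let $e=1$ and $Z=\emptyset$. Then $\EE$ is $0$-regular, and for general $\eta$ the following hold.

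(a) At $p\in P\setminus Z$, the image of $\partial$ is generated by a general element of $Q_p$ killed by $z$.

(b) Let $p$ be a reduced point of $Z$. Suppose that $p\notin C'$, or that near $p$ the sheaf $F_A|_P$ is a line bundle on a smooth curve and $s_A$ has a simple zero at $p$. Then $F$ is cyclic at $p$, and $p\notin W$.
\end{lem}
\begin{proof}
For $e=1$ the ideal $\II_{C'}$ is $1$-regular. For $e=2$ it is $(n+2)$-regular, since $p_a(C')\ge-n$. The ideal $\II_Z$ is $k$-regular. Tensoring a linear presentation of $\II_{C'}$ with $\II_Z$, and using that $H^2$ is right exact on $P$, we find that $\II_{C'}\otimes\II_Z(\delta)$ is $0$-regular. The same then holds for any sheaf to which it maps with kernel and cokernel of finite length.

It follows that the surjection $\EE\to\Tor_1(Q,\II_Z)(\delta)$ is onto on global sections. Outside $Z$ it sends $\eta$ to $\partial$, which proves (a).

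The image of $\EE$ in $\II_Z(\delta)$ is the kernel of $f\mapsto s_A\otimes f$. In (b), this kernel contains the local equation $y$ of a smooth curve through $p$. This is clear if $p\notin C'$. Otherwise take the support of $F_A|_P$, and note that $x\otimes y=y\otimes x=0$ in $\OO_P/(y)\otimes\mm_p$. Since $\EE$ is globally generated, $\{f=0\}$ is smooth at $p$. So $G$ is cyclic there, and $s_G\in\mm_pG$. Multiplication by $z$ gives a map $G\to F_A|_P$ sending $s_G$ to $s_A$, which must then be onto at $p$. Hence $F|_P=G$ near $p$, and (b) follows.
\end{proof}

Let $e=2$. Put $M=Q/zQ$ and $M^\vee=\mathcal Ext^2_P(M,\OO_P)$. Let $\QQ_{\varphi,\lambda}$ be the space of triples $(P,A,U)$ such that $M$ has length $\varphi$ and $U$ is a quotient of $M^\vee$ of length $\lambda$.

\begin{lem}\label{dec}
Every component $Y$ of $\YY$ dominates a component $\Sigma$ of some $\QQ_{\varphi,\lambda}$, and
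\[
\dim Y=\dim\Sigma+\varphi-\lambda+N_\delta+k-2 .
\]
If the general $U$ in $\Sigma$ is cyclic, say $U=\OO_{Z_0}$, then for the general point of $Y$ the scheme $Z$ is the union of $Z_0$ and $k-\lambda$ general points, and $\eta$ is general in $\Ext^1(B,A(-1))$.
\end{lem}
\begin{proof}
Put $\mathcal J=\HH^0(A\Lt\OO_P)$. Tensor the triangle $\mathcal J\to A\Lt\OO_P\to M[-1]$ over $P$ with $\II_Z(\delta)$. The first term becomes a sheaf, which is $0$-regular by the previous proof. Moreover $\Tor_1^P(M,\II_Z)=\Tor_2^P(M,\OO_Z)=\Hom(M^\vee,\OO_Z)$. We obtain
\[
0\to H^0(\mathcal J\otimes\II_Z(\delta))\to\Ext^1(B,A(-1))\to\Hom(M^\vee,\OO_Z)\to0 .
\]
Where $\varphi$ is constant, the first terms form a vector bundle of rank $N_\delta-1-k+\varphi$.

Stratify further by the length $\lambda$ of the image $U$ of $M^\vee\to\OO_Z$, and write $\OO_Z/U=\OO_{Z_1}$. Giving $Z$ with an embedding $U\subset\OO_Z$ is the same as giving $Z_1$ with a surjection $\psi\colon\II_{Z_1}\to U$. The space of couples $(Z_1,\psi)$ is open in a space of kernels as in (F1), of expected dimension $2(k-\lambda)+\lambda$ over $\QQ_{\varphi,\lambda}$. The map
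\[
T_{Z_1}\Hilb(P)=\Ext^1_P(\II_{Z_1},\II_{Z_1})\xrightarrow{\psi}\Ext^1_P(\II_{Z_1},U)
\]
is onto, since $\Ext^2_P(\II_{Z_1},\II_Z)=\Hom(\II_Z,\II_{Z_1}(-3))^*=0$. By the Jacobian criterion, the space of couples is smooth over $\QQ_{\varphi,\lambda}$ of relative dimension $2k-\lambda$. This gives the first assertion.

Let $U$ be cyclic. By (F2), the $Z_1$ having length $l>0$ at the points of $Z_0$ have codimension at least $l+1$. By (F3), $\hom(\II_{Z_1},U)$ jumps there by $\hom(U,\OO_{Z_1})\le l$. So $Z_1$ is general. Finally, $Y$ contains the whole fibre of $\YY$ over its general triple $(P,A,Z)$.
\end{proof}

\section{Cohen--Macaulay curves}

\subsection{Pairs of degree two}\label{two}
A curve of degree two is a conic, two skew lines, or a double line of genus $-c\le-1$. For a pair $A$ of degree two we have $H^1(F_A)=0$, and $H^1(F_A(-1))=0$ if $n\ge1$. Indeed, $H^1(\OO_{C'}(-1))$ vanishes unless $C'$ is a conic. For a conic, $H^1(F_A(-1))$ is dual to the space of sections of an ideal of colength $n$.

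Suppose that $A$ is supported on the line $L=\{y=z=0\}$. Projecting to $L$, we can write
\begin{equation}\label{nf}
F_A=\OO_L(j)\varepsilon_0\oplus\OO_L(j+\nu-1)\varepsilon_1,\qquad y\varepsilon_0=u\varepsilon_1,\quad z\varepsilon_0=v\varepsilon_1,\qquad s_A=D\varepsilon_0+\gamma\varepsilon_1,
\end{equation}
with $y\varepsilon_1=z\varepsilon_1=0$. Here $\nu=n-2j$, the forms $u,v$ have degree $\nu$ and are not both zero, and $D\ne0$ has degree $j$. The choice of $\varepsilon_0,\varepsilon_1$ depends on $\nu+2$ parameters. So as $L$ varies, these pairs form an irreducible family $\cA_{n,j}$ of dimension $5+2n-2j$.

Put $\sigma=\gcd(u,v)$. The support has genus $-c$ with $c=\nu-\deg\sigma$. As an $\OO_L$-module, $Q$ has the relations $s_A$ and $\sigma D\varepsilon_1$. The pair is divisorial if $\sigma=1$. With Lemma \ref{plane}, we see that divisorial pairs are dense in degree two.

\subsection{The families of the table}\label{fam}
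Curves correspond to the open part of $\YY$ where $Z=\emptyset$ and $\partial$ is onto. There $Q\cong\OO_W$, and its dual is a quotient of the line bundle $\omega_{C'}$. So $W$ is Gorenstein, and $A$ is the pair corresponding to $W\subset C'$.

Conversely, let $W\subset C'\cap P$ be Gorenstein. By Lemma \ref{gen}, the curves with triple $(P,C',W)$ form a nonempty open subset of a projective space of dimension $N_\delta-e+w$. Thus an irreducible family of triples, with $p_a(C')$ and $w$ fixed, gives an irreducible family of curves whose dimension is larger by $N_\delta-e+w$. Every form of degree $\delta$ vanishing on $C'\cap P$ is the image of some $\eta$, so Bertini's theorem gives the cycles in the table.

Only the last row needs a calculation. Take $L\subset P$ and $v\ne0$ in \eqref{nf}. Then $zQ=0$ if and only if $\sigma D$ divides $v$, which forces $j\le c$. For fixed $c$, $j$ and $r=\deg\sigma$, the triples form an irreducible family of dimension $6+2n-3j-r$, where $n=c+2j+r$. As $w=2j+r$, the curves form a family $\mathsf T_{c,j,r}$ of dimension
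\begin{equation}\label{dimT}
N+4+2n-j=N+4+2c+3j+2r .
\end{equation}
We use this notation also when $j\le1$.

Let $C\in\mathsf T_{c,j,r}$ with $v$ reduced, and write $f=yh$. Let $p$ be a zero of $\sigma$ with $h(p)\ne0$; for general $C$, every zero of $\sigma$ has this property. The tangent space of $C$ at $p$ contains those of $P$ and $C'$, so it is three-dimensional. As $\OO_{C,p}/(x)$ has length three, it equals $\C[y,z]/(y,z)^2$. The pure sheaves containing $\OO_C$ with colength one at $p$ are therefore
\begin{equation}\label{mark}
\OO_C+\C\cdot\xi/x,\qquad[\xi]\in\P\langle y,z\rangle=\P^1 .
\end{equation}
They are not cyclic, since a Cartier divisor at $p$ has length divisible by three. With Lemma \ref{div}, it follows that the pairs described in Theorem \ref{PT} form irreducible families of dimension $\dim\mathsf F+g'-g$. We call these the \emph{listed families}. A general member determines the indexing data.

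\begin{lem}\label{sepT}
A listed family in $\PT_{d,g}$ with $\mathsf F=\mathsf T_{c,j,r}$, $j\ge2$, lies in the closure of no other listed family.
\end{lem}
\begin{proof}
Let its general member $F$, with support $C$, be the limit of general members $F_t$ of a listed family, with supports $C_t\in\mathsf F_t$. A limit of plane curves is a plane curve, and $\mathsf A$ is too small, so $\mathsf F_t$ has $e=2$. As $z_t\II_{C'_t}$ annihilates $F_t$, the flat limit of $C'_t$ contains $C'$. Hence $p_a(C'_t)\le-c\le-2$, and $\mathsf F_t$ is some $\mathsf D_{c_t,2j_t}$ or $\mathsf T_{c_t,j_t,r_t}$.

Dividing $\OO_{C_t}$ by the subsheaf spanned by $\varepsilon_1$ gives a subcurve of degree $d-1$ and genus $\binom{d-3}{2}-j_t$. Since $C$ is generically curvilinear along $L$, it has only one subcurve of degree $d-1$, and this has genus $\binom{d-3}{2}-j$. Passing to the limit gives $j_t\ge j\ge2$. So $\mathsf F_t=\mathsf T_{c_t,j_t,r_t}$.

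Now consider the upper semicontinuous invariant
\[
\beta(F)=\max\{a:\Hom(\OO_L(a),F)\ne0\}-\min\{a:\Hom(F,\OO_L(a))\ne0\}.
\]
By \eqref{nf}, $\beta(\OO_C)=j+\nu-2=c+j+r-2$. Twisting by a line bundle does not change $\beta$. Nor does a general modification \eqref{mark}, because $\xi/x$ maps to zero in $\OO_L$, and only one choice of $[\xi]$ enlarges the subsheaf killed by $\II_L$. Hence $c_t+j_t+r_t\le c+j+r$.

By \eqref{genus} and \eqref{dimT}, our family has dimension $N+5+\binom{d-3}{2}-g+c+j+r$. So it is at least as large as the family of the $F_t$, and the two coincide.
\end{proof}

\begin{prop}\label{CM}
For $d\ge6$ and $g\ge g_0$, the irreducible components of $\CM_{d,g}$ are the closures of the families of genus $g$ in the table.
\end{prop}
\begin{proof}
We first show that these closures cover $\CM_{d,g}$. By Proposition \ref{sub} we may assume $e\le2$. For $e\le1$, the triples of given genus form one irreducible family. Let $e=2$. By Lemma \ref{low}, the curve lies on a component of dimension at least
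\begin{equation}\label{lb}
N+9+w\ \text{ if $C'$ is a conic or two skew lines},\qquad N+6+2n-2j\ \text{ if }A\in\cA_{n,j}.
\end{equation}
Families of smaller dimension can be discarded.

\emph{Conics.} If no component of $C'$ lies in $P$, then $w\le2$ and $W$ has finitely many possibilities, so only $\mathsf Q_w$ remains. Otherwise, either $C'\subset P$, or the plane of $C'$ meets $P$ in a line of $C'$. Each case gives an irreducible family of dimension $N+6+2w$, which is discarded for $w\le2$.

\emph{Skew lines.} We obtain $\mathsf S_w$ and $\mathsf S'_{m,i}$, and the latter is discarded for $m\le1$.

\emph{Double lines with $c\ge1$.} If $L\not\subset P$, then $W$ is empty, a reduced point, or $C'\cap P$. For a reduced point we have $(n,j)=(c+1,0)$, and the family, of dimension $N+7+2c$, is discarded. In the other two cases, if $c=1$ the triple deforms to one with skew lines. If $L\subset P$, comparison of \eqref{dimT} with \eqref{lb} discards $j\le1$.

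It remains to exclude inclusions. The locus $e\le1$ is closed and contains at most one family, whose dimension exceeds that of all the others. The family $\mathsf A$ is open, and smaller than all the others. The families $\mathsf T$ are covered by Lemma \ref{sepT}.

Let $C$ be general in one of the remaining families, and a limit of curves $C_t$ with $e=2$. The plane parts form a flat family, so the residual pairs $A_t$ converge to $A$. Since $A$ is divisorial, Lemma \ref{div} shows that $p_a(C'_t)$ and $w$ are constant. For given values of these, the only possible competitors are $\mathsf Q_w$ and $\mathsf Q'_w$, or $\mathsf S_2$ and $\mathsf S'_{2,0}$, or $\mathsf S'_{w,0}$ and $\mathsf S'_{w-1,1}$. In the first two cases the dimensions are equal. In the third, the degrees of $F_A$ on the two skew lines differ, and they are locally constant.
\end{proof}

The families $\mathsf L_w$ with $w\ge1$ are the extremal curves of \cite{MDP}, and $\mathsf Q_w,\mathsf Q'_w$ with $w\ge3$ are the two families of \cite{CGN}. The families $\mathsf T$ are analogous to Nollet's components of triple lines \cite{No}.

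\section{General members of the extension spaces}

\subsection{Residual degree one}
Let $F_A=\OO_L(n)$ with $L\subset P$, and let $s_A=D$. We write $D$ also for its divisor on $L$. The equation $D\otimes f=0$ in $\OO_L\otimes\II_Z=\II_Z/y\II_Z$ says that
\begin{equation}\label{chain}
f=yh\quad\text{and}\quad h\,\II_D\subset\II_Z .
\end{equation}
Then $(\II_Z:h)=\II_{D_0}$ for a divisor $D_0\le D$. Let $t=\len(Z\cap L)$. The sheaf $\TT=\II_Z\otimes\OO_L(n+\delta-1)$ is the sum of $\OO_L(n+\delta-1-t)$ and a torsion sheaf of length $t$. Let $\YY^i\subset\YY$ be the locus where $L\subset P$, $\deg D_0=i$ and $t\le n+\delta$.

\begin{lem}\label{nest}
(a) Fix $L\subset P$ and $i\le k$. The couples $([h],Z)$ such that $(\II_Z:h)$ defines a divisor of degree $i$ on $L$ form an irreducible variety of dimension $N_{\delta-1}+k$.

(b) For $i\le\min(n,k)$, the locus $\YY^i$ is irreducible, and its general member is divisorial.
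\end{lem}
\begin{proof}
(a) Put $Z_1=Z\cap\{h=0\}$. A couple is equivalent to the data of $(h,Z_1)$ as in Lemma \ref{plane}, a divisor $D_0$, and a map $\II_{Z_1}\to\OO_{D_0}$ sending $h$ to a generator, taken modulo units. By (F1) and (F3), every component has dimension at least $N_{\delta-1}+k$. But $Z\subset\{yh=0\}$. So by (F2), at the general point of each component $h$ is general and $Z$ avoids $L\cap\{h=0\}$. This locus is irreducible.

(b) Here $H^1(\TT)=0$. By \eqref{lift}, $\YY^i$ is an affine bundle of rank $n+\delta$ over an open subset of the irreducible space of tuples $(P,L,h,Z,D-D_0)$. It contains a divisorial pair: take a general curve with residual line $L\subset P$ and $w=n-i$, and a general Cartier divisor of degree $i$ on $L$ and $k-i$ on the other component.
\end{proof}

The next lemma attaches a line transverse to $P$.

\begin{lem}\label{att}
Let $S$ be the variety of Lemma \ref{plane}, or the fibre over $(P,L)$ of some $\YY^i$ with $k\le\delta$. Consider the stable pairs $(F,s)$ lifting a member $(F_1,s_1)$ of $S$, with $F=F_1\times_GF_2$. Here $G$ is the plane part of $F_1$, and $F_2$ is an extension of $G$ by $\OO_{L'}(m-1)$, for a line $L'\not\subset P$ and $m\ge0$. Every such pair is a limit of divisorial pairs.
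\end{lem}
\begin{proof}
Let $p=L'\cap P$. The extension class is an element $\theta\in\Hom(G,\OO_p)$. Given $\theta$, the choices of $L'$ and $s$ form an affine bundle, since $H^1(\OO_{L'}(m-1))=0$. So we study the space of triples $(F_1,p,\theta)$ over $S\times P$. By (F1), its components have dimension at least $\dim S+2$.

We claim that for $\mu\ge2$, the locus in $S\times P$ where $G_p$ needs $\mu$ generators has codimension greater than $\mu$. There $f$, the determinant of a minimal presentation of $G_p$, has multiplicity at least $\mu$ at $p$. By (F2), no fibre of $S$ over the linear system of $f$, respectively of $h$, is larger than the general one. The codimension is therefore at least $\binom{\mu+1}{2}$, except in the second case with $p\in L$, where it is at least $1+\binom\mu2$.

This leaves $\mu=2$ and $p\in L\cap\{h=0\}$. The condition $y\mid h$ has codimension $\delta>2$. Outside it our locus is finite over $S$, and it does not dominate $S$, because the general $G$ is a line bundle. The claim follows.

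Thus on each component $F_1$ is general, and either $p$ is off its support, or $p$ is a general point of a component of the support and $\theta\ne0$. In the second case $F=F_1\times_{\OO_p}\OO_{L'}(m)$, and a general $L'$ meets the support of $F_1$ in the reduced point $p$. In both cases $F$ is locally cyclic.
\end{proof}

\begin{prop}\label{e1}
For $g\ge g_0$, every pair in $\PT_{d,g}$ with $e=1$ is a limit of divisorial pairs.
\end{prop}
\begin{proof}
Lemma \ref{att} covers $L\not\subset P$, and Lemma \ref{nest} covers $L\subset P$ with $t\le n+\delta$. If $t>n+\delta$, then \eqref{chain} forces $y\mid h$, and $h^0(\TT)=t\le k$. This locus has dimension at most
\[
5+N_{\delta-2}+k+n+k=N_\delta+4+n+2k-2\delta .
\]
By \eqref{range}, this is less than the bound $N_\delta+6+n+k$ of Lemma \ref{low}. So the locus is nowhere dense in $\YY$.
\end{proof}

\subsection{Residual degree two}

\begin{lem}\label{def}
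Let $(P,A,U)\in\QQ_{\varphi,\lambda}$, with $A$ as in \eqref{nf} and $L\subset P$. It deforms in $\QQ_{\varphi,\lambda}$, with $P,L,j$ fixed, to a point where $uD$ is reduced, and where $v$ is reduced if it was nonzero and zero otherwise.
\end{lem}
\begin{proof}
Choose an affine chart of $L$ containing the zeros of the nonzero forms among $D,u,v$. Put $\Delta'=\gcd(v,uD)$, so that $\varphi=j+\deg\Delta'$. Giving $U$ amounts to giving the quotient $M/U^\vee$ of $M$. In Hermite normal form over $\C[x]$, it has the relations $D_1\varepsilon_0+\gamma_1\varepsilon_1$ and $\Delta\varepsilon_1$, with $\gamma_1$ taken modulo $\Delta$. The conditions on these data are
\[
D_1\mid D,\qquad\Delta\mid v,\qquad\Delta\mid uD_1,\qquad\gamma\equiv(D/D_1)\gamma_1\pmod\Delta .
\]
Since $\deg\Delta\le j+\nu$, the last condition always defines a vector space of couples $(\gamma,\gamma_1)$ of dimension $j+\nu$. It therefore suffices to deform the other polynomials.

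We can factor $\Delta=\Delta_a\Delta_b$ and $\Delta'=\Delta'_a\Delta'_b$ so that $\Delta_a\mid\Delta'_a\mid u$, $\Delta_b\mid\Delta'_b\mid D$ and $\Delta_b\mid D_1$. Label the roots so that these divisibilities, together with $D_1\mid D$, are inclusions of sets of labels. Now move all roots independently, and perturb $u/\Delta'_a$ and, if it is nonzero, $v/\Delta'$. The degree of $\gcd(v,uD)$ does not drop by construction, and does not rise by semicontinuity.
\end{proof}

\begin{prop}\label{e2}
Let $e=2$, and let $Y$ be a component of $\YY$ which is dense in a component of $\PT_{d,g}$. Then its general member is divisorial, or $Y$ lies in the closure of a listed family.
\end{prop}
\begin{proof}
Let $\Sigma$ be as in Lemma \ref{dec}, and let $(P,A,U)$ be its general point. There are four cases.

\medskip\noindent\textbf{(1) No component of $C'$ lies in $P$.}
If $n=0$, then $Q=0$, and the pair is divisorial by Lemmas \ref{dec} and \ref{gen}. Let $n\ge1$, and let $\cA$ be a component of the space of all couples $(P,A)$ containing ours. By Lemmas \ref{low} and \ref{dec},
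\begin{equation}\label{ineq}
\dim\Sigma+\varphi-\lambda\ge\dim\cA .
\end{equation}
The module $T=F_A|_P$ has length two, and $M=T/\OO s_A$. By \S\ref{two}, the map forgetting $s_A$ is smooth with irreducible fibres, and $H^0(F_A)\to T$ is onto.

The locus where $T$ is not cyclic has codimension at least two in $\cA$, since $A$ must be non-divisorial and $P$ must contain one of finitely many points. Inside it, $\varphi=2$ imposes two more conditions. So the codimension exceeds $\varphi$. As $U$ depends on at most $\lambda$ parameters, this contradicts \eqref{ineq}.

Hence $T$ is cyclic. Then $U$ has finitely many possibilities, and $\len M=\varphi$ imposes $\varphi$ conditions on $s_A$. So \eqref{ineq} is an equality, $\lambda=0$, the couple $(F_A,P)$ is general, and $s_A$ is general among the sections mapping into a given submodule of $T$. In particular, $F_A$ is a line bundle on a smooth curve or on a double line, and $Z$ is general.

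If $C'$ is smooth or $\varphi\ne1$, then at the points of $P$ the module $Q$ is cyclic and killed by $z$. The pair is then divisorial by Lemma \ref{gen}.

Suppose that $C'$ is a double line of genus $-c$ and $\varphi=1$. Then $n=c+2j$ and $\dim Y=N+6+2c+2j+k$. At $p=L\cap P$, the module $Q$ has length two and is not killed by $z$. By Lemma \ref{gen}, $W=p$, and the pair satisfies the hypothesis of Lemma \ref{elem} with $l=k+2j-1$. By \eqref{lb}, its support moves in a family of dimension at least $N+8+2c$. Lemma \ref{elem} now shows that $Y$ is too small to be a component.

\medskip\noindent\textbf{(2) $C'=L\cup L'$ with $L\subset P$ and $L'\not\subset P$.}
If $F_A$ is a direct sum of line bundles on $L$ and $L'$, apply Lemma \ref{att}. Otherwise the lines meet, and $F_A$ is a line bundle on $C'$. Then $F_A|_P=F_A|_L$ and $M=\OO_D$, where $D$ is the divisor of $s_A|_L$, and $U$ is given by a subdivisor of $D$. As $H^0(F_A)\to H^0(F_A|_L)$ is onto, the general $D$ is reduced and avoids the node. The pair is divisorial by Lemmas \ref{dec} and \ref{gen}.

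\medskip\noindent\textbf{(3) $C'\subset P$.}
Here $M^\vee=\OO_V$ and $U=\OO_{V_0}$ for subschemes $V_0\subset V\subset C'$. We first deform them so that $V$ is curvilinear. For a double line, Lemma \ref{def} does this.

For two distinct lines, let $R$ be the local ring at the node and $\widetilde R$ its normalization. The ideals of $V_0$ and $V$ have the form $aR_0$ and $abR_1$, with $R_0,R_1\in\{R,\widetilde R\}$, $a\in(R:R_0)$ and $b\in(R_0:R_1)$. Each of the last two modules is $R$, $\mm$ or $\widetilde R$. A general perturbation of $a$ and $b$ inside them leaves length at most two at the node, and moves the rest of $V$ to smooth points.

Now deform $(C',V)$ to a smooth conic with distinct points, by Lemma \ref{plane}. The subscheme $V_0$ follows after a finite base change, being given locally by a factor of a monic polynomial. So at the general point of $\Sigma$, the conic is smooth and $V$ is reduced. The pair is divisorial by Lemmas \ref{dec} and \ref{gen}.

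\medskip\noindent\textbf{(4) $C'\not\subset P$ is a double structure on a line $L\subset P$.}
By Lemma \ref{def}, both $uD$ and $v$ are reduced. The module $Q$ is supported at points of three types:
\begin{itemize}
\item[(i)] $D=0\ne v$, where $Q$ has length two and $M$ has length one;
\item[(ii)] $u=v=0$, where $Q=M$ has length one;
\item[(iii)] $D=v=0$, where $Q=M\cong\C[y]/(y^2)$.
\end{itemize}
Thus $U=\OO_{Z_0}$ is cyclic and has finitely many possibilities. The couples $(P,A)$ with $A\in\cA_{n,j}$ and $L\subset P$ depend on $6+2n-2j$ parameters, and the common zeros of $v$ and $uD$ impose $\varphi-j$ conditions. By Lemma \ref{dec},
\begin{equation}\label{dY}
\dim Y=N+4+2n-j+k-\lambda .
\end{equation}

We now bound $\dim Y$ from below. Mapping $s_A\otimes f=0$ to $\OO_L(j)\otimes\II_Z$ gives \eqref{chain}. Let $i=\deg D_0$ at the general point of $Y$. By Lemma \ref{nest}(a), the tuples $(P,A,h,Z)$ with $A\in\cA_{n,j}$, $L\subset P$, $v\ne0$ and $\deg D_0=i$ which satisfy \eqref{chain} form an irreducible variety of dimension $6+2n-2j+N_{\delta-1}+k-i$.

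On this variety $H^1(F_A\otimes\II_Z(\delta))=0$, since $\II_Z(\delta)$ is globally generated. So $\mathbf R\Gamma(F_A\Lt\II_Z(\delta))$ is locally a complex of bundles $V^{-1}\to V^0$ of Euler characteristic $2$. By \eqref{lift}, lifting $f$ to $\eta$ means solving an inhomogeneous linear equation with unknown in $V^{-1}$ and values in $V^0$. As $F_A|_P\to\OO_L(j)$ has finite length kernel, $V^0$ surjects onto the bundle $H^0(\OO_L(j)\otimes\II_Z(\delta))$ of rank $j+\delta+1$. By \eqref{chain}, the equation takes values in the kernel of this surjection. Counting equations gives
\[
\dim Y\ge N+4+2n-j+k-i .
\]

Hence $i\ge\lambda$. But $D_0\subset D\cap Z\subset Z_0$. So $Z_0=D_0$ is reduced, and $h$ does not vanish on it. At a point of type (iii) we have $F_A|_P\cong\OO_P/y\mm$ and $s_A\in\mm\setminus\mm^2$. If this point were in $Z_0$, then $s_A\otimes f=0$ would give $s_Ayh\in y\mm^2$, which is impossible. So $Z_0$ consists of points of type (i).

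Let $\rho$ be the number of remaining points of type (i), let $r-\rho$ be the number of type (ii), and let $j'$ be the number of type (iii). Then $j=j'+\rho+\lambda$ and $\nu=c+r-\rho$. By Lemma \ref{gen}, $F$ is cyclic away from these $\rho$ points, and $\operatorname{coker}s$ has length one at each of them. The scheme $W$ consists of $j'$ double points and $r$ reduced points, so $C\in\mathsf T_{c,j',r}$. By \eqref{les}, $\operatorname{coker}s$ has length $l=k+\rho+2\lambda$, and \eqref{dY} becomes
\[
\dim Y=\dim\mathsf T_{c,j',r}+l .
\]
If $j'\le1$, then $C$ moves in a larger family by \eqref{lb}, and Lemma \ref{elem} gives a contradiction. So $j'\ge2$. Near the reduced points of $W$ we have $C'\cap P=L$, so $h$ does not vanish at them for general $\eta$. Thus $F$ is obtained from $\OO_C$ by $\rho$ modifications \eqref{mark} and a Cartier divisor, and $Y$ lies in the closure of a listed family.
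\end{proof}

\section{The space of stable pairs}

\begin{thm}\label{PT1}
The components of $\PT_{d,g}$ are as stated in Theorem \ref{PT}.
\end{thm}
\begin{proof}
The support of a pair has genus at least $g\ge g_0$. By Proposition \ref{sub}, either $e\le2$, or the support is in $\mathsf A$ and the cokernel vanishes. By Lemma \ref{plane} and Propositions \ref{e1} and \ref{e2}, every component is generically divisorial or is the closure of a listed family.

By Lemma \ref{div} and Proposition \ref{CM}, the generically divisorial components are exactly the closures of the listed families with $\rho=0$. Here the $k_i$ are taken up to monodromy. The components of a general curve are distinguished by their degrees, multiplicities and mutual incidences, except for the two lines in $\mathsf S_0$ and $\mathsf S_2$, which are interchanged.

Every component is therefore the closure of a listed family. By Lemma \ref{sepT}, the listed families with $\rho>0$ also give components.
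\end{proof}

\section{The Hilbert scheme}

We use three results on points in $\mathbb A^3$. A subscript $p$ denotes quotients supported at $p$.

(H1) For $l\le10$, the variety of commuting triples of $l\times l$ matrices is irreducible \cite{Si}. Hence $\Quot(\OO^r,l)$ is irreducible of dimension $(r+2)l$ \cite[Corollary 6.2]{HG}.

(H2) For $1\le l\le11$, the punctual Hilbert scheme is irreducible, so it has dimension $2l-2$ \cite{JK}.

(H3) For $1\le l\le6$, the variety of commuting nilpotent triples is irreducible, of dimension $l^2+l-2$ \cite{NS}. Hence $\Quot_p(\OO^r,l)$ is irreducible of dimension $(r+1)l-2$.

\begin{lem}\label{punct}
If $C$ is a plane curve and $1\le l\le10$, then $\dim\Quot_p(\II_C,l)\le3l-2$.
\end{lem}
\begin{proof}
Let $J\subset\II_C=(z,f)$ have colength $l$. Then $J\cap(z)=z\II_{X/\P^3}$, and the image of $J$ in $f\OO_P$ is $f\II_Z$, for schemes $X\subset\P^3$ and $Z\subset P$ supported at $p$, of lengths $a$ and $b$ with $a+b=l$. Let $T\subset\OO_X$ be the kernel of $z$; its length is $t=\len(X\cap P)$. For given $X$ and $Z$, the ideals $J$ form a torsor, possibly empty, under $\Hom(\II_Z,T)$. By (F3), this has dimension $t+\hom(T,\OO_Z)$.

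If $a=0$ or $b=0$, the lemma follows from (F2) and (H2). Otherwise $(X,Z)$ depends on $2a+b-3$ parameters, and with $r=a-t$ we need
\[
\hom(T,\OO_Z)\le r+2b+1 .
\]

Let $X_1\subset X$ be defined by $(\II_{X/\P^3}:z)$; it has length $r$. Define $T_1$ and $t_1$ for $X_1$ as above, so that $t_1\le\min(r,t)$. The module $T$ is a quotient of $\II_{X_1/\P^3}|_P$, which is an extension of $\II_{X_1\cap P}$ by $T_1$. By (F3), $\hom(T,\OO_Z)\le\hom(T_1,\OO_Z)+b+t_1$. So it suffices that
\[
\hom(T_1,\OO_Z)\le b+1+r-t_1 .
\]
If $r=t_1$, this holds because $T_1$ is cyclic. Otherwise $2t_1+1\le a\le10-b$. The socle dimension $q$ of $\OO_Z$ satisfies $\binom{q+1}{2}\le b$, and so $\hom(T_1,\OO_Z)\le t_1q\le b+2$ with two exceptions.

If $(b,t_1)=(1,4)$, then $r=5$ and $T_1$ is the maximal ideal of $\OO_{X_1}$. It has at most three generators, as required. If $(b,t_1,q)=(3,3,2)$, the bound may be exceeded by one. But then $\II_Z=\mm_p^2$, which saves two parameters.
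\end{proof}

\begin{lem}\label{lci}
Let $S$ be the variety of curves with $e=1$ and given $w$. For $C\in S$ and $1\le l\le4$, we have $\dim\Quot_p(\II_C,l)\le3l-2$ if $C$ is a local complete intersection (l.c.i.) at $p$, and $\dim\Quot_p(\II_C,l)\le\max(2,4l-3)$ in general.

The curves which are not l.c.i.\ have positive codimension in $S$, and codimension at least two if $w\le1$. If $w=0$, those with infinitely many non-l.c.i.\ points have codimension at least three.
\end{lem}
\begin{proof}
If $w=0$, then $\II_C=z\II_L+(\Phi)$ with $\Phi\in H^0(\II_L(d-1))$. A point $p$ can be non-l.c.i.\ only if $p\in L\cap P$ and $\Phi\in\mm_p\II_L$. Such a point exists in codimension two with $L\not\subset P$, and in codimension three with $L\subset P$.

If $w=1$ and $L\not\subset P$, the curve is a disjoint union of a line and a plane curve. In all remaining cases $L\subset P$, which for $w=1$ is a condition of codimension one. By \eqref{res},
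\[
\II_C=(z^2,\ zy,\ y^2h,\ z\gamma+yhD),
\]
where $D$ defines $W$, and $\gamma$ has no common zero with $D$ on $L$; compare \cite{MDP}. At a zero of $D$, the last two generators suffice. Elsewhere $y^2h$ is redundant, and $C$ is l.c.i.\ unless $\gamma$ and $h$ both vanish. This proves the claims on codimension.

The bound at l.c.i.\ points follows from (H3). At the other points $\II_C$ has three generators, two of which generate $z\II_L$. The Koszul relation between these two is not in $\mm_p^2\OO^3$. So for $l\ge2$ it is nonzero in some quotient of $\OO^3$ of length $l$ at $p$. Hence $\Quot_p(\II_C,l)$ is a proper closed subset of $\Quot_p(\OO^3,l)$, and (H3) applies again.
\end{proof}

\begin{thm}\label{HS1}
The components of $\Hilb^{dt+1-g}(\P^3)$ are as stated in Theorem \ref{HS}.
\end{thm}
\begin{proof}
A point of the Hilbert scheme is a curve $C$ of genus $g'\ge g$ with a quotient of $\II_C$ of length $l=g'-g$. The hypotheses give $\binom{d-2}{2}-g\le\min(2d-10,12-d)\le4$. By Proposition \ref{sub} and \eqref{genus}, the curves with $l>0$ are covered by the following irreducible varieties $S$:

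(a) the plane curves, with $l\le10$;

(b) the curves with $e=1$ and given $w$, with $l\le4-w$;

(c) for $(d,g)=(7,6)$, the curves with $C'$ a conic and $W=\emptyset$, with $l=1$.

We show that the relative Quot scheme over $S$ is irreducible. Near the support of a given quotient, the universal ideal has a resolution $0\to\OO^r\to\OO^{r+1}$. So the relative Quot scheme is locally cut out by $rl$ equations in $S\times\Quot(\OO^{r+1},l)$. (Related descriptions are used in \cite{CN} and \cite{ABJR}.) By (H1), each component has dimension at least $\dim S+3l$, and the open set where the quotient avoids $C$ is irreducible. It remains to show that its complement has dimension less than $\dim S+3l$.

Fix $C$, and decompose the quotient according to its support. A part of length $l'$ off $C$ contributes $3l'$ parameters. A part at a point $p\in C$ contributes $\dim\Quot_p(\II_C,l')$, plus one if $p$ moves. In case (a), Lemma \ref{punct} bounds the total by $3l-1$.

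In case (b), Lemma \ref{lci} bounds it by $3l-1$ if $C$ is l.c.i., by $3l+\max(-1,l-3)$ if $C$ has finitely many non-l.c.i.\ points, and by $3l+\max(0,l-2)$ always. As $l\le4-w$, the excess over $3l$ is always less than the codimension given in that lemma.

In case (c), $\II_C$ has at most three local generators by \eqref{res}, and the general $C$ is nodal. So the total is at most $3$, and at most $2$ for general $C$.

Thus the curves with distinct floating points are dense in the Hilbert scheme. Near such a subscheme, the Hilbert scheme is \'etale locally $\CM_{d,g'}\times\Hilb^l(\P^3)$. Proposition \ref{CM} now gives the list.

For $(6,4)$ the families are $\mathsf A,\mathsf L_2,\mathsf L_1,\mathsf L_0,\mathsf P$. For $(7,6)$ they are $\mathsf A,\mathsf S_0,\mathsf Q_1,\mathsf Q_0,\mathsf L_4,\dots,\mathsf L_0,\mathsf P$. The table gives the stated dimensions in this order.
\end{proof}

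\end{document}
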